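\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\newtheorem{alg}[ntn]{Algorithm}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\boldone}{{\mathbf{1}}}
\newcommand{\del}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\frakp}{{\mathfrak{p}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\begin{document}

\title[Newton filtrations by descent]
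{Newton filtrations on toric rings by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze and Walther proposed an algorithm that enlarges a generating set
of a positive affine semigroup until the Newton filtration on the
semigroup ring becomes a weight filtration. We derive both termination
and correctness from one elementary descent lemma. A repair is necessary:
the original algorithm inspects only pairs of generators, and it can fail
in rank three. Our version is correct for every input, and it agrees with
the original one when the Newton fan is flag. We also give short proofs,
free of Gr\"obner bases and local cohomology, that Cohen--Macaulayness
need not pass to face rings or to Newton graded rings.
\end{abstract}

\subjclass[2020]{14M25, 13H10, 13P10}
\keywords{toric ring, Newton filtration, Cohen--Macaulay, minimal non-face}

\maketitle
\tableofcontents

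\section{Introduction}

Newton filtrations enter the theory of $A$-hypergeometric systems
\cite{GKZ89} as a means of replacing differential operators by
polynomials. Let $A=(a_{i,j})$ be an integer $d\times n$ matrix of rank
$d$ with columns $a_1,\dots,a_n$, and let $D$ be the complex Weyl algebra
in $x_1,\dots,x_n$. The \emph{toric ring}
$S_A=\CC[t^{a_1},\dots,t^{a_n}]$ is a quotient of $\CC[\del]$ via
$\del_j\mapsto t^{a_j}$. Grade $D\otimes_{\CC[\del]}S_A$ by
$\deg x_j=a_j=-\deg\del_j$. For $\beta\in\CC^d$, the rules
\begin{equation}\label{euler}
z\mapsto\Bigl(\sum_ja_{i,j}x_j\del_j-\beta_i-\deg_i z\Bigr)z,
\qquad i=1,\dots,d,
\end{equation}
for homogeneous $z$ define commuting endomorphisms of this module. Their
Koszul complex is the \emph{Euler--Koszul complex} of \cite{MMW05}; its
homology in degree zero is the hypergeometric system. Adolphson
\cite{Ado94} studied the system through the Newton graded ring of $S_A$,
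while \cite{MMW05} relies on the face rings of $S_A$. This led Schulze and
Walther \cite{SW} to ask whether Cohen--Macaulayness of a toric ring
passes to
\begin{enumerate}
\item[(Q1)] its Newton graded ring;
\item[(Q2)] its face rings.
\end{enumerate}
They answered both questions in the negative, showed that (Q1) has a
positive answer for suitable generators, and recovered from this the
acyclicity of the Euler--Koszul complex for Cohen--Macaulay $S_A$. Their
main theorem on Newton filtrations, \cite[Thm.~3.12]{SW}, asserts that a
completion procedure computes the filtration in finitely many steps. (All
references to \cite{SW} are to the arXiv version.)

The proof of that theorem uses the classification of graded primes over
initial ideals of toric ideals from \cite{SW08}, a chain argument in a
finite ring extension for termination, and a separate analysis of the
queue for correctness. We replace these by one observation: as long as an
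element has the wrong degree, every pass through the loop lowers that
degree. Apart from the routine Gr\"obner computations that carry out the
steps, the only outside ingredient is Gordan's lemma.

The theorem cannot be proved exactly as printed, because it is false in
general (Example~\ref{counter}). The argument in \cite{SW} tacitly assumes
that elements which pairwise share a facet cone all lie in one facet cone.
We therefore replace pairs by minimal non-faces. The resulting algorithm
accepts the same input and meets the same output specification
(Theorem~\ref{main}), and under the tacit assumption it is the algorithm
of \cite{SW} (Remark~\ref{flag}).

Section~\ref{NF}, which contains this proof, depends only on
Notation~\ref{notation}. Sections~\ref{faces} and \ref{CM} treat the other
results mentioned above. For the two negative answers we give examples
that can be checked in a paragraph each. For the two positive results we
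claim no new idea, but we include complete proofs.

\begin{ntn}\label{notation}
Let $\KK$ be a field and $\calA\subseteq\ZZ^d\smallsetminus\{0\}$ a finite
nonempty set. We assume that $H=\NN\calA$ is \emph{positive}, that is,
$H\cap-H=\{0\}$, and write $r$ for its rank. The ring $\KK[H]$ has the
basis $t^h$, $h\in H$. Its \emph{face rings} are the rings $\KK[H\cap F]$
for the faces $F$ of the cone $C=\QQ_{\ge0}H$.

Let $\Delta$ be the convex hull of $\calA\cup\{0\}$ in $\QQ H$. The letter
$\sigma$ and the word \emph{facet} refer to facets of $\Delta$ that do not
contain $0$. Let $\ell_\sigma$ be the linear form on $\QQ H$ with value
$1$ on $\sigma$, let $C_\sigma=\QQ_{\ge0}\sigma$ be the \emph{facet cone},
and put $H_\sigma=H\cap C_\sigma$. The \emph{Newton degree} $\nu(h)$ of
$h\in C$ is the least $k\ge0$ with $h\in k\Delta$. Describing $\Delta$ by
generators and by inequalities gives
\begin{equation}\label{nu}
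\nu(h)=\min\Bigl\{\sum_{a\in\calA}\lambda_a\Bigm|
h=\sum_{a\in\calA}\lambda_aa,\ \lambda_a\in\QQ_{\ge0}\Bigr\}
=\max_\sigma\ell_\sigma(h).
\end{equation}
The facet cones cover $C$, and $\nu(h)=\ell_\sigma(h)$ exactly when
$h\in C_\sigma$. We fix a common denominator $q\geq1$ of all
$\ell_\sigma(a)$, $a\in\calA$, so that $\nu(H)\subseteq\frac1q\NN$.

Level $k$ of the \emph{Newton filtration} on $\KK[H]$ is spanned by the
$t^h$ with $\nu(h)\le k$. The associated graded ring $\gr^\calA(\KK[H])$
again has the basis $t^h$, $h\in H$. In it, $t^ht^{h'}$ equals $t^{h+h'}$
if $\nu(h+h')=\nu(h)+\nu(h')$, and is zero otherwise.
\end{ntn}

\section{Face rings of Cohen--Macaulay toric rings}\label{faces}

A toric ring is a face ring of the Rees algebra of any of its monomial
ideals. Hochster and Roberts \cite[\S2]{HR74} found a Cohen--Macaulay Rees
algebra whose base ring is not Cohen--Macaulay, and Goto and Shimoda
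\cite{GS80} explained the phenomenon. The following instance of it answers
(Q2) for projective toric varieties. It arises from \cite[Ex.~2.5]{SW} by
moving one generator, after which a decomposition into cosets, as in
\cite{BEN12}, makes the depth visible.

\begin{exa}
Let
\[
\calA=\{(1,0,0),\,(1,1,0),\,(1,3,0),\,(1,4,0),\,(1,0,1),\,(1,4,1)\}.
\]
Write $m_i=t_1t_2^i$ and $P=\KK[m_0,m_4,m_0t_3,m_4t_3]$, so that
$\KK[H]=P[m_1,m_3]$. The relations
\[
m_1m_3=m_0m_4,\qquad m_1^3=m_0^2m_3,\qquad m_3^3=m_4^2m_1
\]
show that $\KK[H]$ is generated as a $P$-module by $1$, $m_1$, $m_3$,
$m_1^2=m_2m_0$ and $m_3^2=m_2m_4$. Sorting by the exponent of $t_2$ modulo
$4$ gives
\begin{equation}\label{split}
\KK[H]=P\oplus m_1P\oplus m_3P\oplus m_2\ideal{m_0,m_4}P.
\end{equation}
The hypersurface ring $P\cong\KK[y_1,\dots,y_4]/\ideal{y_1y_4-y_2y_3}$ has
depth $3$, and $P/\ideal{m_0,m_4}\cong\KK[y_3,y_4]$ has depth $2$. By the
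depth lemma \cite[Prop.~1.2.9]{BH}, the ideal $\ideal{m_0,m_4}P$ has depth
at least $\min(3,2+1)=3$. Hence $\KK[H]$ is Cohen--Macaulay.

The part of $t_3$-degree zero is a two-dimensional face ring. It satisfies
\eqref{split} with the polynomial ring $\KK[m_0,m_4]$ in place of $P$. Now
the last summand is isomorphic to the graded maximal ideal, of depth $1$.
So this face ring is not Cohen--Macaulay.
\end{exa}

\section{Computation of the Newton filtration by descent}\label{NF}

We begin with the rule for additivity of $\nu$. The case of two summands
goes back to Kouchnirenko \cite{Kou76}, cf.~\cite[Lem.~3.4]{SW}.

\begin{lem}\label{add}
Let $h_1,\dots,h_m\in H$ have sum $h\in C_\sigma$. Then
$\nu(h)\le\sum_i\nu(h_i)$, with equality if and only if all $h_i$ lie in
$C_\sigma$. In particular, equality holds if and only if some facet cone
contains all $h_i$.
\end{lem}

\begin{proof}
The difference of the two sides is $\sum_i(\nu(h_i)-\ell_\sigma(h_i))$.
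The $i$-th term is nonnegative, and it is zero exactly when
$h_i\in C_\sigma$.
\end{proof}

Let $\calA\subseteq\calA'\subseteq H\smallsetminus\{0\}$ with $\calA'$
finite; the function $\nu$ and the facets always refer to $\calA$. Define
$\varphi\colon\NN^{\calA'}\to H$ by $\varphi(p)=\sum_ap_aa$, and let
$I_{\calA'}$ be the kernel of the map
$\KK[y_a\mid a\in\calA']\to\KK[H]$, $y^p\mapsto t^{\varphi(p)}$. Give
$y_a$ the weight $L_a=\nu(a)$. In the induced filtration on $\KK[H]$, the
monomial $t^h$ has degree
\[
\mu_{\calA'}(h)=\min\{L\cdot p\mid\varphi(p)=h\}\in\tfrac1q\NN.
\]
Enlarging $\calA'$ cannot increase this number. By Lemma~\ref{add} we have
$\mu_{\calA'}\ge\nu$ and, for $h\in H_\sigma$,
\begin{equation}\label{crit}
\mu_{\calA'}(h)=\nu(h)\quad\Longleftrightarrow\quad
h\in\NN(\calA'\cap C_\sigma),
\end{equation}
which recovers the criterion of \cite[Thm.~3.5]{SW}. The task set in
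\cite[Alg.~3.9]{SW} is to find $\calA'$ with $\mu_{\calA'}=\nu$ on $H$.
The two filtrations then coincide, and
\[
\gr^\calA(\KK[H])\cong\KK[y_a\mid a\in\calA']/\gr^L(I_{\calA'}),
\]
where $\gr^L(I_{\calA'})$ is spanned by the forms of top weight of the
elements of $I_{\calA'}$.

\begin{dfn}
For a positive rational weight vector $w$ on $\calA'$, we call
$p\in\NN^{\calA'}$ a \emph{$w$-leading term} if there is
$p'\in\NN^{\calA'}$ with $\varphi(p')=\varphi(p)$ and
$w\cdot p'<w\cdot p$. For $S\subseteq\calA'$, let $e_S\in\NN^{\calA'}$ be
the indicator vector of $S$ and $a_S=\varphi(e_S)$ the sum of its
elements. We call $S$ a \emph{non-face} if no facet cone contains it.
\end{dfn}

The facets can be read off from leading terms for the weight
$\boldone=(1,\dots,1)$ on $\calA$, by the linear programming argument
familiar from \cite[Ch.~8]{Stu96}.

\begin{lem}\label{facets}
A set $S\subseteq\calA$ lies in no facet if and only if
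$ke_S\in\NN^\calA$ is a $\boldone$-leading term for some $k\ge1$.
\end{lem}

\begin{proof}
Both conditions say that $\nu(a_S)<|S|$. For the first, use the maximum in
\eqref{nu}: for $a\in\calA$ one has $\ell_\sigma(a)\le1$, with equality
exactly when $a\in\sigma$. For the second, clear denominators in the
minimum in \eqref{nu}.
\end{proof}

Here is the procedure of Schulze and Walther, with sets in place of pairs.

\begin{alg}[Newton filtration]\label{algo}\

\noindent\textsc{Input}: a finite set $\calA$ with $H=\NN\calA$ positive.

\noindent\textsc{Output}: a finite set $\calA'$ with
$\calA\subseteq\calA'\subseteq H$ and $\mu_{\calA'}=\nu$, and its
weights~$L$.
\begin{enumerate}
\item\label{s1} Find the sets $\calA\cap\sigma$ as the maximal
$S\subseteq\calA$ for which no $ke_S$, $k\ge1$, is a $\boldone$-leading
term. Solve for the forms $\ell_\sigma$. Put $\calA'=\calA$.
\item\label{s2} Put $L=(\nu(a))_{a\in\calA'}$. Let $\calB$ be the set of
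those minimal non-faces $S\subseteq\calA'$ for which $e_S$ is not an
$L$-leading term.
\item\label{s3} If $\calB=\emptyset$, return $\calA'$ and $L$. Otherwise
adjoin all $a_S$, $S\in\calB$, to $\calA'$ and go to Step~\ref{s2}.
\end{enumerate}
\end{alg}

\begin{rmk}
Each step is effective, since $p$ is a $w$-leading term if and only if
$y^p\in\gr^w(I_{\calA'})$. Indeed, a leading term gives the top form of a
binomial $y^p-y^{p'}\in I_{\calA'}$. Conversely, if $y^p$ is the top form
of $f\in I_{\calA'}$, then a second monomial of $f$ must map to
$t^{\varphi(p)}$, and it has smaller weight. So Step~\ref{s1} consists of
radical membership tests and Step~\ref{s2} of ideal membership tests, both
standard uses of Gr\"obner bases.
\end{rmk}

The next lemma drives the proof. A representation of least weight is also
used in \cite[Lem.~3.11]{SW}, but only after the loop has stopped. We use
it in every pass.

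\begin{lem}[Descent]\label{descent}
With $\calB$ as in Step~\ref{s2}, let
$\calA''=\calA'\cup\{a_S\mid S\in\calB\}$. Then for all $h\in H$,
\[
\mu_{\calA'}(h)>\nu(h)\quad\Longrightarrow\quad
\mu_{\calA''}(h)<\mu_{\calA'}(h).
\]
Moreover, $\calB=\emptyset$ if and only if $\mu_{\calA'}=\nu$.
\end{lem}

\begin{proof}
Choose $p$ with $\varphi(p)=h$ and $L\cdot p=\mu_{\calA'}(h)>\nu(h)$. By
Lemma~\ref{add} the support of $p$ is a non-face, so $p=p'+e_S$ with
$p'\in\NN^{\calA'}$ and $S$ a minimal non-face. If $e_S$ were an
$L$-leading term, exchanging it would lower the weight of $p$. Hence
$S\in\calB$, and Lemma~\ref{add} gives
\[
\mu_{\calA''}(h)\le L\cdot p'+\nu(a_S)<L\cdot p'+L\cdot e_S
=\mu_{\calA'}(h).
\]
This also shows that $\calB\neq\emptyset$ if $\mu_{\calA'}\ne\nu$. If
instead $\mu_{\calA'}=\nu$, then every non-face $S$ satisfies
$\mu_{\calA'}(a_S)=\nu(a_S)<L\cdot e_S$, so $\calB=\emptyset$.
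\end{proof}

\begin{thm}\label{main}
For every input, Algorithm~\ref{algo} stops after finitely many steps, and
the weights that it returns induce the Newton filtration on $\KK[H]$.
\end{thm}

\begin{proof}
Step~\ref{s1} is justified by Lemma~\ref{facets}. By Lemma~\ref{descent}
the loop stops exactly when $\mu_{\calA'}=\nu$, so it remains to see that
this state is reached.

Gordan's lemma \cite[Prop.~6.1.2]{BH} says that the lattice points of a
rational polyhedral cone form a finitely generated monoid. It applies to
$\{p\in\NN^\calA\mid\varphi(p)\in C_\sigma\}$, so the image $H_\sigma$ of
this monoid has a finite generating set $\calG_\sigma$. For each of the
finitely many $g\in\bigcup_\sigma\calG_\sigma$, the natural number
$q(\mu_{\calA'}(g)-\nu(g))$ drops in every pass until it is zero, by
Lemma~\ref{descent}. Once all these numbers vanish, \eqref{crit} gives
$\calG_\sigma\subseteq\NN(\calA'\cap C_\sigma)$ for all $\sigma$. Then
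$H_\sigma=\NN(\calA'\cap C_\sigma)$, and $\mu_{\calA'}=\nu$ by
\eqref{crit} again.
\end{proof}

The rest of this section compares Algorithm~\ref{algo} with its source.

\begin{rmk}\label{flag}
Call the Newton fan \emph{flag} if finitely many elements of $H$ lie in a
common facet cone whenever any two of them do. In that case the sets
$\calA\cap\sigma$ are the maximal sets of generators of degree $1$ that
pairwise share a facet. By Lemma~\ref{facets} for $|S|\le2$, these are the
sets found in Steps~1 and 2 of \cite[Alg.~3.9]{SW}. Further, the minimal
non-faces are the pairs that share no facet cone, so the queue after each
execution of Step~6 there is our $\calB$, and Step~7 there is our
Step~\ref{s3}. For flag fans the two algorithms thus coincide, and
Theorem~\ref{main} is \cite[Thm.~3.12]{SW}.
\end{rmk}

\begin{exa}\label{counter}
Let
\[
\calA=\{a_1,a_2,a_3,a_4\}=\{(3,0,0),\,(0,3,0),\,(0,0,3),\,(2,2,2)\}.
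\]
The three facets are spanned by $a_4$ and two of $a_1,a_2,a_3$, and
\[
\nu(h)=\tfrac13(h_1+h_2+h_3)-\tfrac12\min(h_1,h_2,h_3).
\]
In particular $\calA$ consists of all nonzero points of $\Delta\cap H$, in
line with the convention at the start of \cite[\S3]{SW}. Any two
generators share a facet, so by Lemma~\ref{facets} the queue of
\cite[Alg.~3.9]{SW} starts out empty. Its Step~2 then puts all four
generators on one facet, although no linear form equals $1$ on all of
them. Even if the true facets are supplied, the queue stays empty and the
output is $\calA'=\calA$, $L=\boldone$. But $h=(3,3,3)$ has the single
representation $a_1+a_2+a_3$, so
\[
\mu_\calA(h)=3>\tfrac32=\nu(h).
\]
Hence \cite[Thm.~3.12]{SW} fails for this input. The gap is in Step~2 and
in the last sentence of the proof of \cite[Lem.~3.11]{SW}.
Algorithm~\ref{algo} finds the minimal non-face $\{a_1,a_2,a_3\}$, adjoins
$h$, and stops.
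\end{exa}

\begin{rmk}
Non-faces are the natural objects to test, as they give the monomial
relations of toric face rings \cite[\S2]{BKR08}. Only sets of at most $r$
elements occur in Step~\ref{s2}, because a minimal non-face $S$ is
linearly independent. Otherwise, by positivity, some $h\in H$ is a
positive integer combination of each of two disjoint nonempty subsets
$S',S''\subseteq S$. By minimality, $S\smallsetminus S''$ lies in some
$C_\sigma$, which then contains $h$. Also $S''$ lies in a facet cone, so
equality holds in Lemma~\ref{add} for the second expression of $h$. This
forces $S''\subseteq C_\sigma$ and hence $S\subseteq C_\sigma$, a
contradiction. In particular the fan is flag for $r\le2$, and
Example~\ref{counter} has the least possible rank.
\end{rmk}

\section{Newton graded rings and Euler--Koszul homology}\label{CM}

In \cite[Ex.~4.1]{SW}, Question (Q1) is settled by applying local
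cohomology to an exact sequence of Kouchnirenko. In the next example, one
socle element suffices.

\begin{exa}
Let $\calA=\{(2,0),\,(3,0),\,(0,2),\,(2,1)\}$, the minimal generating set
of $H=\NN\calA$. The ring $\KK[H]$ is free over $\KK[t_1^2,t_2^2]$ with
basis $1,\,t_1^3,\,t_1^2t_2,\,t_1^5t_2$. So it is Cohen--Macaulay, and $H$
contains all $(i,j)\in\NN^2$ with $i\ge4$, but not $(3,1)$.

The two facets join $z=(2,1)$ to $(3,0)$ and to $(0,2)$. Their cones are
given in $C$ by $i\ge2j$ and by $i\le2j$. As $z$ lies in both,
Lemma~\ref{add} gives $t^zt^h=t^{z+h}$ in $G=\gr^\calA(\KK[H])$ for all
$h\in H$. Thus $t^z$ is a non-zerodivisor. The ring $G/t^zG$ has positive
dimension, since all powers of $t^{(2,0)}$ are nonzero in it.

Let $w=(5,2)$. Then $t^w\notin t^zG$, because $w-z=(3,1)$. Take any
$0\ne h=(i,j)\in H$. If $i<2j$, then $w$ and $h$ share no facet cone and
$t^wt^h=0$. If $i\ge2j$, then $i\ge1$, so $w+h-z=(i+3,j+1)\in H$ and
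$t^wt^h\in t^zG$. Hence $G/t^zG$ has depth zero, and $G$ is not
Cohen--Macaulay.
\end{exa}

The answer changes if the generators may be chosen. The construction is
essentially that of \cite[Lem.~4.4, Prop.~4.5]{SW}.

\begin{prp}
There is a finite generating set $\tilde\calA\supseteq\calA$ of $H$ with
$\gr^{\tilde\calA}(\KK[H])\cong\KK[H]$, and there is a positive weight
vector $w$ on $\calA$ with $\gr^w(I_\calA)=I_\calA$.
\end{prp}

\begin{proof}
As $H$ is positive, some integer linear form $\ell$ is positive on
$\calA$. The weights $w_a=\ell(a)$ make $I_\calA$ homogeneous. Let $m>0$
be a common multiple of the $w_a$, and put
$\tilde\calA=\calA\cup\{(m/w_a)a\mid a\in\calA\}$. The convex hull of
$\tilde\calA\cup\{0\}$ is $C\cap\{\ell\le m\}$, so the new Newton degree
is the additive function $\ell/m$.
\end{proof}

We finish with the vanishing theorem of \cite{MMW05} that is reproved in
\cite[Cor.~4.6]{SW}. We filter by degree in $x$, as suggested in
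\cite[Rem.~4.7]{SW}, and we supply the dimension count which \cite{SW}
takes from \cite{GKZ89}.

\begin{thm}
If $S_A$ is Cohen--Macaulay, then for every $\beta\in\CC^d$ the
Euler--Koszul complex has no homology in positive degrees.
\end{thm}

\begin{proof}
Put $f_i=\sum_ja_{i,j}x_jt^{a_j}\in S_A[x]$, and let $\frakp$ be a prime
containing $f_1,\dots,f_d$. Choose $J$ such that $(a_j)_{j\in J}$ is a
maximal linearly independent family among the $a_j$ with
$t^{a_j}\notin\frakp$. In the residue field of $\frakp$, every $t^{a_k}$
is zero or has a positive power that is a Laurent monomial in the
$t^{a_j}$, $j\in J$. The equation $\sum_jx_jt^{a_j}a_j=0$ in that field
can be solved for the $x_j$, $j\in J$. So the field is algebraic over the
subfield generated over $\CC$ by the $n$ elements $t^{a_j}$, $j\in J$, and
$x_j$, $j\notin J$. As $S_A[x]$ is an affine domain of dimension $n+d$,
the height of $\frakp$ is at least $d$. In a Cohen--Macaulay ring, the
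Koszul complex on $d$ generators of an ideal of height $d$ is exact in
positive degrees \cite[Thm.~1.6.17, Cor.~2.1.4]{BH}. This applies to
$f_1,\dots,f_d$; call their Koszul differential $\delta_1$.

Under the identification $D\otimes_{\CC[\del]}S_A=S_A[x]$, the map
\eqref{euler} sends $x^ut^h$ to $(f_i+h_i-\beta_i)x^ut^h$. The
Euler--Koszul differential is therefore $\delta=\delta_1+\delta_0$, where
$\delta_1$ raises the degree in $x$ by one and $\delta_0$ preserves it.
Let $c\neq0$ be a $\delta$-cycle of positive homological degree. Its
component of top $x$-degree is a $\delta_1$-cycle, hence equals
$\delta_1b$ with $b$ homogeneous in $x$. The cycle $c-\delta b$ is zero or
has smaller $x$-degree than $c$. By induction, $c$ is a boundary.
\end{proof}

\end{document}
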